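# Well-posedness and long-time behavior for a nonstandard viscous Cahn–Hilliard system with vacuum or infinite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the phase field system for a chemical potential $\mu$ and an order parameter $\rho$ that Colli, Gilardi, Podio-Guidugli and Sprekels solved for smooth data. We construct global solutions, regular for positive times, also in the degenerate case $\varepsilon=0$. The dimension is arbitrary, $\mu_0$ is square integrable, and $\rho_0$ is any measurable function with values in $[0,1]$, possibly vanishing on open sets. For $\varepsilon=0$ the exponent 2 is optimal. In the nondegenerate case with regular $\rho_0$, we prove existence and uniqueness for data of infinite energy: $\mu_0\in L^{3/2}$ in three dimensions, and $\mu_0\in L^p$, $p>1$, in two, where existence fails for $p=1$. If the potential is analytic, every regular solution converges to a single steady state.

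## 1. Problem setting

Podio-Guidugli [14] described phase segregation on a lattice by means of balances of microforces and microenergy. Colli, Gilardi, Podio-Guidugli and Sprekels [3] added two terms, with coefficients $\varepsilon$ and $\delta$, and obtained the system

$$(\varepsilon+2\rho)\partial_t\mu+\mu\,\partial_t\rho-\Delta\mu=0,\tag{1.1}$$
$$\delta\,\partial_t\rho-\Delta\rho+f'(\rho)=\mu,\tag{1.2}$$

with homogeneous Neumann conditions for $\mu\ge0$ and $\rho\in(0,1)$. The derivative of the potential $f$ is singular at $0$ and $1$. Their main theorem gives a global strong solution in a three-dimensional domain $\Omega$ if $\varepsilon,\delta>0$, $0\le\mu_0\in H^1(\Omega)$, and

$$\rho_0\in H^2(\Omega),\quad \partial_\nu\rho_0=0,\quad 0<\rho_0<1,\quad f'(\rho_0)\in L^2(\Omega).\tag{1.3}$$

For bounded $\mu_0$, and $\rho_0$ separated from $0$ and $1$, they also prove uniqueness and show that the $\omega$-limit set consists of steady states.

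The same authors let $\varepsilon$ tend to zero in [4] and found weak solutions when $\inf\rho_0>0$. They observe there that, with this lower bound, the conditions $\mu_0\in L^2$, $\rho_0\in H^1$, $f(\rho_0)\in L^1$ suffice for weak existence. More general couplings, potentials and mobilities are treated in [5]. A variant with dynamic boundary conditions is shown in [6] to be well posed for $\varepsilon=0$ and smooth, separated data. These papers are set in three dimensions. As in all of them, we keep $\delta>0$.

Our purpose is to find out how rough and how degenerate the data may be. We show that *a global solution, regular for positive times, exists for every $\varepsilon\ge0$ and with no assumption on $\rho_0$ beyond $0\le\rho_0\le1$*. The vacuum $\{\rho_0=0\}$, where (1.1) with $\varepsilon=0$ loses its time derivative, may be any measurable set. The price is that *the square integrability of $\mu_0$ cannot be relaxed*. On the other hand, if $\varepsilon>0$ and $\rho_0$ is as in (1.3), *the problem is uniquely solvable down to the scale-invariant space $L^{3/2}$*. In two dimensions, *the admissible Lebesgue exponents are exactly those larger than one*. Finally, we prove *convergence to a single equilibrium*.

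The basic bound for $\mu$ rests on one observation: up to a small error, $\rho$ is a bounded supersolution of a heat equation. Around each point it is therefore almost constant in space on all but boundedly many scales, and (1.1) can be compared with the heat equation on those scales. A bounded auxiliary function also removes the restriction on the dimension for quadratic reaction-diffusion systems [8], by a different argument.

Several of our tools are borrowed. The use of $(\varepsilon+2\rho)^{1/2}\mu$ in a uniqueness proof comes from [5]. We also use the duality method surveyed in [13], the test function method of Baras and Pierre [1], and the approach of Łojasiewicz [12] and Simon [15]. The exponents are those known for $\partial_tv-\Delta v=v^2$ (see [2]).

## 2. Main results

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded smooth domain. We put
$$H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=\{v\in H^2(\Omega):\partial_\nu v=0\},\quad Q_T:=\Omega\times(0,T).$$
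The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$. An integral without limits is over $\Omega$, and infima are essential. Throughout, $\varepsilon\ge0$, $\delta>0$ and, as in [3],

$$f=f_1+f_2,\quad f_1\in C^1(0,1)\text{ convex},\quad f_2\in C^2(0,1),\quad f_2''\text{ bounded},\quad f_1'(0+)=-\infty,\quad f_1'(1-)=+\infty .$$

We write $L:=\sup|f_2'|+\sup|f_2''|$ and
$$a:=\varepsilon+2\rho,\qquad u:=a^{1/2}\mu,\qquad E(\rho):=\int\big(\tfrac12|\nabla\rho|^2+f(\rho)\big).$$

A *solution* on $(0,T)$, $T\le\infty$, is a pair with $\mu\ge0$ and $0<\rho<1$ that satisfies (1.1)–(1.2) a.e. and whose components belong to $H^1(I;H)\cap L^2(I;W)$ for every compact interval $I\subset(0,T)$. This class contains the solutions of [3]. A solution is *regular* if, for every such $I$, both components belong to $W^{2,1}_q(\Omega\times I)$ for all $q<\infty$ and $\rho(\overline\Omega\times I)$ is a compact subset of $(0,1)$.

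We first consider measurable data with
$$0\le\rho_0\le1,\qquad \mu_0\ge0,\qquad u_0:=(\varepsilon+2\rho_0)^{1/2}\mu_0\in H,\tag{2.1}$$
and the initial conditions
$$\rho(t)\to\rho_0\quad\text{and}\quad u(t)\to u_0\quad\text{in }H\text{ as }t\searrow0.\tag{2.2}$$

**Theorem 2.1.** *Let $N\ge1$ and $\varepsilon\ge0$, and assume (2.1). Then there is a regular solution on $(0,\infty)$ satisfying (2.2). For every such solution and every $\tau>0$,*
$$\mu\le K_\tau\quad\text{and}\quad r_\tau\le\rho\le1-r_\tau\quad\text{in }\Omega\times[\tau,\infty),\tag{2.3}$$
*where $K_\tau,r_\tau>0$ depend on the data only through a bound for $\|u_0\|$.*

Uniqueness holds in the whole class of solutions. For $N\le4$ and $\varepsilon>0$, the next theorem asks nothing beyond (2.1).

**Theorem 2.2.** *Assume (2.1), $\varepsilon+\inf\rho_0>0$, and $\mu_0\in L^p(\Omega)$ with $p=\max\{2,N/2\}$. Then any two solutions on $(0,T)$ satisfying (2.2) coincide.*

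Apart from the term $f'(\rho)$, the equations are invariant under $(\mu,\rho)\mapsto(\lambda^2\mu,\rho)(\lambda x,\lambda^2t)$. The invariant Lebesgue space for $\mu_0$ is $L^{N/2}$, and for $N\le3$ this suggests data with $\|u_0\|=\infty$.

**Theorem 2.3.** *Let $p=3/2$ if $N=3$, and $1<p\le3/2$ if $N\le2$. Assume (1.3), $\varepsilon+\inf\rho_0>0$, and $0\le\mu_0\in L^p(\Omega)$. Then there is exactly one solution on $(0,\infty)$ such that $\mu\in L^{p+1}(Q_1)$ and, as $t\searrow0$, $\rho(t)\to\rho_0$ in $H$ and $\mu(t)\to\mu_0$ in $L^p(\Omega)$. This solution is regular.*

The exponent 2 in Theorem 2.1, and the condition $p>1$ in Theorem 2.3 for $N=2$, cannot be improved.

**Theorem 2.4.** (i) *Let $N\ge1$, $\varepsilon=0$, and $f_1(r)=r\log r+(1-r)\log(1-r)$. There are data with $\mu_{0n}$ bounded and $0<\inf\rho_{0n}\le\rho_{0n}\le1/2$ such that the corresponding solutions satisfy*
$$\|\mu_{0n}\|_p\to0\ \text{ for every }p<2,\qquad \|\mu_n(t)\|_1\to\infty\ \text{ for every }t>0 .$$
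(ii) *Let $N=2$ and $\rho_0\equiv1/2$, with $\varepsilon$ and $f$ arbitrary. There is $0\le\mu_0\in L^1(\Omega)$ for which no solution on any interval $(0,T)$ satisfies $\rho(t)\to\rho_0$ in $H$ and $\mu(t)\to\mu_0$ in $L^1(\Omega)$.*

**Theorem 2.5.** *Let $f$ be real analytic in $(0,1)$. As $t\to\infty$, every regular solution on $(0,\infty)$ converges in $C^1(\overline\Omega)^2$ to a pair $(\mu_s,\rho_s)$, where $\mu_s\ge0$ is constant, $\rho_s\in W$, and $-\Delta\rho_s+f'(\rho_s)=\mu_s$.*

**Remark 2.6.** Under the assumptions of Theorem 2.2, Proposition 4.2 below yields continuous dependence on $(\varepsilon,u_0,\rho_0)$, including the limit $\varepsilon\searrow0$. Three questions are not settled here:

- uniqueness when $\varepsilon=\inf\rho_0=0$;
- uniqueness when $N\ge5$ and $\mu_0\notin L^{N/2}$;
- whether $3/2$ is the least possible exponent in Theorem 2.3 for $N=3$.

Section 3 contains the a priori estimates. Theorems 2.1–2.5 are proved, in this order, in Sections 4–8.

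We use the following known facts. The first is the Gagliardo–Nirenberg inequality
$$\int|v|^{2+4/n}\le C\|v\|_V^2\|v\|^{4/n}\qquad\text{for real }n\ge N.\tag{2.4}$$
Next, for $x_0\in\overline\Omega$ and $r$ smaller than some $r_\Omega>0$, the Poincaré inequality holds on $\Omega\cap B_r(x_0)$ with constant $Cr$. The kernel $G$ of the Neumann heat semigroup $e^{\sigma\Delta}$ satisfies, for $\sigma$ in any bounded interval (see [9, Chs. 2–3] and [7]),
$$G(x,y,\sigma)\ge c\sigma^{-N/2}e^{-C|x-y|^2/\sigma},\qquad G+\sigma|\partial_\sigma G|\le C\sigma^{-N/2}e^{-c|x-y|^2/\sigma}.\tag{2.5}$$

Finally, we use linear $L^q$ theory [10, Ch. IV], [11, Ch. VII], also in the following local form. Let $\mathcal C_\ell:=(\Omega\cap B_\ell(x_0))\times(t_0-\ell^2,t_0)$ with $\ell\le1$, and rescale it parabolically to unit size. Let $q>N+2$, and let $z\in W^{2,1}_q$ solve $\alpha\partial_tz-\Delta z+\beta z=h$ in the rescaled cylinder, with $\partial_\nu z=0$ on the part of the boundary that comes from $\partial\Omega$. Then
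$$\|z\|_{W^{2,1}_q}+\|z\|_{C^{1/2}}+\|\nabla z\|_{L^\infty}\le C\big(\|z\|_{L^2}+\|h\|_{L^q}\big),\tag{2.6}$$
where the norms on the left are taken over the cylinder of half the size. The constant depends only on $\Omega$, $q$, $\inf\alpha>0$, $\|\alpha\|_{C^{1/2}}$ and $\|\beta\|_{L^q}$.

The letters $c,C$ denote positive constants that may change at each occurrence. They may depend on $\Omega$, $f$, $\delta$ and an upper bound for $\varepsilon$. Further dependences are stated or shown by subscripts.

## 3. Boundedness

In this section and the next, we allow the right-hand side of (1.2) to be replaced by $g:=\min\{\mu,M\}$, where $0<M\le\infty$. No constant depends on $M$. Fix $r_1\in(0,1)$ such that $f'\le-1$ in $(0,r_1]$.

**Lemma 3.1.** *Every solution with $\rho(t)\to\rho_0$ in $H$ satisfies, for $0<s<t$,*
$$\rho(t)\ge\min\{\inf\rho_0+t/\delta,\ r_1\},\tag{3.1}$$
$$\|u(t)\|^2+2\int_s^t\|\nabla\mu\|^2=\|u(s)\|^2,\tag{3.2}$$
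$$|f_1'(\rho(t))|\le K+L+\delta/(t-s)\quad\text{if }\mu\le K\text{ in }\Omega\times(s,t).\tag{3.3}$$

**Proof.** Let $z(t)$ be the right-hand side of (3.1). Where $\rho<z$ we have $\delta\partial_t(\rho-z)-\Delta\rho\ge0$, so testing by $-(\rho-z)^-$ gives (3.1). Equation (1.1) reads $\partial_tu=a^{-1/2}\Delta\mu$, and testing by $u$ gives (3.2).

For (3.3), choose $r_\pm$ with $f_1'(r_\pm)=\pm(K+L+\delta/(t-s))$. The same comparison on $(s,t)$ with the barriers $\sigma\mapsto r_\pm\pm(t-\sigma)/(t-s)$, which start outside $[0,1]$, gives $r_-\le\rho(t)\le r_+$. $\square$

Now consider a regular solution with $a\ge a_*>0$ on $\Omega\times[t_0-R^2,t_0]$, where $R\le1$. The case $t_0=R^2$ is allowed if (2.2) holds. Constants may depend on $a_*$. For $x_0\in\overline\Omega$ and $r\le R$, set
$$e_r(x):=r^{-N}e^{-|x-x_0|/r},\qquad \Phi(r):=\int\mu^2(t_0-r^2)\,e_r,\qquad I_r:=(t_0-r^2,t_0).$$

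**First a priori estimate.** We test (1.1) by $\mu e_r$ and use $|\nabla e_r|\le e_r/r$:
$$\frac{d}{dt}\int a\mu^2e_r+\int|\nabla\mu|^2e_r\le r^{-2}\int\mu^2e_r .$$
The Gronwall lemma, and (2.4) applied to $\mu e_r^{1/2}$, yield
$$\sup_{I_r}\int\mu^2e_r+\|\mu^2e_r\|_{L^{1+2/N}(\Omega\times I_r)}\le C\Phi(r).\tag{3.4}$$
In particular,
$$\Phi(r')\le C(r/r')^N\Phi(r)\qquad\text{for }r'\le r.\tag{3.5}$$

**Second a priori estimate.** For $\eta\in(0,1/2)$, let $P:=(1-\eta-\rho)^+$ and $\Gamma(x,t):=G(x,x_0,(t_0-t)/\delta)$. Where $P>0$ we have $g-f'(\rho)\ge-C_\eta$. Moreover, $\delta\partial_t\Gamma+\Delta\Gamma=0$ and $\int\Gamma=1$. Testing (1.2) by $-P\Gamma$ thus gives
$$\frac\delta2\frac d{dt}\int P^2\Gamma+\int|\nabla P|^2\Gamma\le C_\eta,\qquad\text{whence}\qquad \int_{I_R}\int|\nabla P|^2\Gamma\le C_\eta.\tag{3.6}$$

**Third a priori estimate.** We claim that
$$\Phi(r)\le C(R/r)^2\Phi(R)\qquad\text{for }r\le R.\tag{3.7}$$
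Let $\theta\le1/4$ and suppose that $|\log\eta|\,r<r_\Omega$. Put $D:=\Omega\cap B_{|\log\eta|r}(x_0)$ and $J_r:=(t_0-r^2,t_0-\theta^2r^2)$, and let a bar denote the mean over $D$. For $t\in J_r$ define
$$\sigma(t):=\theta^2r^2+\int_t^{t_0-\theta^2r^2}\frac{ds}{\bar a(s)},\qquad\varphi(t):=e^{\sigma(t)\Delta}e_{\theta r}.$$
Then $\bar a\,\partial_t\varphi=-\Delta\varphi$, $\theta^2r^2\le\sigma\le Cr^2$, and $\sigma(t_0-r^2)\ge cr^2$. Note also that $\int e^{2|y-x_0|/r}e_{\theta r}(y)\,dy\le C$. Hence (2.5) implies
$$\varphi(t_0-\theta^2r^2)\ge c\,e_{\theta r},\qquad \varphi(t_0-r^2)\le Ce_r,\qquad|\Delta\varphi|\le C_\theta r^{-2}e^{-|x-x_0|/r}e_r,$$
with $c$ and $C$ independent of $\theta$. By (1.1), $\partial_t(a\mu^2)\le\Delta(\mu^2)$. We test this inequality by $\varphi$ and use $a\partial_t\varphi+\Delta\varphi=(1-a/\bar a)\Delta\varphi$. The result is
$$\Phi(\theta r)\le C_0\Phi(r)+C_\theta r^{-2}\int_{J_r}\int\mu^2e_r\,|a-\bar a|\,e^{-|x-x_0|/r},\tag{3.8}$$
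where $C_0$ does not depend on $\theta$ or $\eta$.

Since $1-\eta\le\rho+P\le1$, we have $|a-\bar a|\le2\eta+2|P-\bar P|$. Therefore $|a-\bar a|e^{-|x-x_0|/r}\le4\eta$ outside the set
$$S:=\{(x,t)\in D\times J_r:\ |P-\bar P|>\eta\}.$$
The Chebyshev and Poincaré inequalities and the lower bound in (2.5) give
$$|S|\le C_{\theta,\eta}\,r^{N+2}\omega(r),\qquad\text{where }\ \omega(r):=\int_{J_r}\int|\nabla P|^2\Gamma .$$
By (3.4) and the Hölder inequality on $S$, (3.8) becomes
$$\Phi(\theta r)\le\big(C_0+C_\theta\eta+C_{\theta,\eta}\,\omega(r)^{2/(N+2)}\big)\Phi(r).$$
Fix $\theta$ with $C_0+2\le\theta^{-2}$, and then $\eta$ with $C_\theta\eta\le1$. The intervals $J_{\theta^jR}$ are disjoint, so $\sum_j\omega(\theta^jR)\le C$ by (3.6). Thus $\Phi(\theta^{j+1}R)\le\theta^{-2}\Phi(\theta^jR)$ for all but a bounded number of indices $j$. For the exceptional indices and for intermediate radii we use (3.5). This proves (3.7).

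**Fourth a priori estimate.** Let $\ell\le R$ and suppose that $\ell^2\mu\le\Lambda$ in $\Omega\times I_\ell$. By (3.3), $|\delta\partial_t\rho-\Delta\rho|\le C_\Lambda\ell^{-2}$ in $\mathcal C_{\ell/2}$. We apply (2.6) first to $\rho$, and then to $\mu$ with $\alpha=a$ and $\beta=\partial_t\rho$. In the original variables this gives $\ell|\nabla\rho|\le C_\Lambda$ in $\mathcal C_{\ell/4}$ and, for every $q<\infty$,
$$\sup_{\mathcal C_{\ell/8}}(\mu+\ell|\nabla\mu|)+\Big(\ell^{-N-2}\int_{\mathcal C_{\ell/8}}|\ell^2\partial_t\mu|^q\Big)^{1/q}\le C_{\Lambda,q}\Big(\ell^{-N-2}\int_{\mathcal C_\ell}\mu^2\Big)^{1/2}\le C_{\Lambda,q}\Phi(\ell)^{1/2}.\tag{3.9}$$

**Proposition 3.2.** *Let a regular solution satisfy $a\ge a_*$ on $\Omega\times[s,s+T]$, with $T\le1$, and let $2\le p<\infty$. Then*
$$T\|\mu(s+T)\|_\infty\le C_p(\kappa+\kappa^2),\qquad \kappa:=T^{1-N/(2p)}\|\mu(s)\|_p .$$

**Proof.** Take $s=0$. Let $t_0$ maximize $(t-T/2)\|\mu(t)\|_\infty$ on $[T/2,T]$; we may assume that the maximum is positive. Put
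$$d:=t_0-T/2,\qquad K:=\|\mu(t_0)\|_\infty=\mu(x_0,t_0),\qquad\ell^2:=\frac{d}{2(1+Kd)}.$$
On $\Omega\times I_\ell$ we have $\mu\le2K\le\ell^{-2}$. By (3.9), (3.7) with $R^2=t_0$, and the Hölder inequality,
$$K^2\le C\Phi(\ell)\le CT\ell^{-2}\,T^{-N/p}\|\mu(0)\|_p^2 .$$
Hence $(Kd)^2\le C(1+Kd)\kappa^2$, so $Kd\le C(\kappa+\kappa^2)$. Finally, $T\|\mu(T)\|_\infty\le2Kd$. $\square$

**Conclusion.** Let $\tau\le1$ and $t\ge\tau$. By (3.1) and (3.2), on $[t-\tau/2,t]$ we have $a\ge c_\tau$ and $\|\mu\|\le C_\tau\|u_0\|$. Proposition 3.2 gives the first bound in (2.3), and (3.3) gives the second. Then (2.6) yields
$$\|\mu\|_{W^{2,1}_q(\Omega\times I)}+\|\rho\|_{W^{2,1}_q(\Omega\times I)}\le C_{\tau,q,\|u_0\|}\qquad\text{for }I\subset[\tau,\infty),\ |I|\le1.\tag{3.10}$$

## 4. Existence

**Lemma 4.1.** *Let $M,T<\infty$ and $0\le\mu_0\in C_c^\infty(\Omega)$. Let $\rho_0:\overline\Omega\to(0,1)$ be smooth and constant near $\partial\Omega$. Then the truncated system has a regular solution on $(0,T)$ satisfying (2.2).*

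**Proof.** Choose $0<r_-\le\rho_0\le r_+<1$ with $f_1'(r_-)\le-L$ and $f_1'(r_+)\ge M+L$. Let $g\in C^0(\overline{Q_T})$ satisfy $0\le g\le M$. Equation (1.2) with right-hand side $g$ has a unique solution, by monotonicity. It takes values in $[r_-,r_+]$, by comparison. Hence it is bounded in every $W^{2,1}_q(Q_T)$, independently of $g$.

The same bounds then hold for the solution $\mu$ of the linear equation (1.1), and testing by $-\mu^-$ shows that $\mu\ge0$. The map $g\mapsto\min\{\mu,M\}$ is compact in $C^0(\overline{Q_T})$, and it is continuous by uniqueness for the two equations. Schauder's theorem provides a fixed point. $\square$

We shall need an identity. Let $\psi\in C^2[0,1]$ and $\hat\psi(r):=(\varepsilon+2r)\psi'(r)+\psi(r)$, both to be evaluated at $\rho$. By (1.1), $\partial_t(a\psi\mu)=\psi\Delta\mu+\hat\psi\mu\,\partial_t\rho$. Inserting (1.2), we find for regular solutions and smooth $\varphi$ that
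$$\begin{aligned}\frac d{dt}\int a\psi\mu\varphi={}&\int a\psi\mu\,\partial_t\varphi-\int\psi\nabla\mu\cdot\nabla\varphi-\int(\psi'+\hat\psi/\delta)\varphi\,\nabla\rho\cdot\nabla\mu\\&-\frac1\delta\int\hat\psi\mu\nabla\rho\cdot\nabla\varphi+\frac1\delta\int\mu\varphi\big(\hat\psi\,(g-f'(\rho))-\hat\psi'|\nabla\rho|^2\big).\end{aligned}\tag{4.1}$$

**Proposition 4.2.** *Assume (2.1). Let $(\mu_n,\rho_n)$ be regular solutions on $(0,T_n)$, with parameters $\varepsilon_n\to\varepsilon$ and $M_n,T_n\to\infty$, that satisfy (2.2) with data $(u_{0n},\rho_{0n})\to(u_0,\rho_0)$ in $H^2:=H\times H$. Then a subsequence converges, locally uniformly in $\overline\Omega\times(0,\infty)$, to a regular solution of (1.1)–(1.2) satisfying (2.2).*

**Proof.** By (2.3) and (3.10), a subsequence converges to a regular solution. Only the initial conditions require proof. In the rest of the argument, constants may depend on $\sup_n\|u_{0n}\|$.

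By (3.1) and (3.2), $\|\mu_n(t)\|\le Ct^{-1/2}$ for $t\le1$. Thus $\min\{\mu_n,M_n\}\to\mu$ in $L^1(0,1;H)$. Testing (1.2) by $\rho_n-1/2$ shows that $\rho_n\in L^2(0,1;V)$. Testing the difference of two such equations by $\rho_n-\rho_m$ then shows that $\rho_n\to\rho$ in $C^0([0,1];H)\cap L^2(0,1;V)$. In particular, $\rho(0)=\rho_0$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/3]$ and $\chi=0$ on $[2/3,1]$. Let $\psi_n$ solve $(\varepsilon_n+2r)\psi_n'+\psi_n=\chi$, with $\psi_n=1$ on $[0,1/3]$. These functions converge in $C^1[0,1]$ to a positive function $\psi$.

We use (4.1) with $0\le\varphi\in C^\infty_c(\Omega)$. The term containing $\chi'$ is nonnegative, and $\chi(g-f')\ge-C$. In the fourth integral, $\chi(\rho_n)\nabla\rho_n$ is the gradient of a bounded function, and we integrate by parts. It follows that
$$\frac d{dt}\int a_n\psi_n\mu_n\varphi\ge-C_\varphi\big(\|\nabla\mu_n\|(1+\|\nabla\rho_n\|)+\|\mu_n\|\big).$$
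We integrate, use (3.2), and let $n\to\infty$. With $a_0:=\varepsilon+2\rho_0$, we obtain
$$\int\big(a^{1/2}\psi(\rho)u\big)(t)\,\varphi\ge\int a_0^{1/2}\psi(\rho_0)u_0\varphi-C_\varphi\big(t^{1/2}+\|\nabla\rho\|_{L^2(Q_t)}\big).$$
Hence every weak limit point $u_*$ of $u(t)$ as $t\searrow0$ satisfies $u_*\ge u_0$ where $a_0>0$. Elsewhere, $u_*\ge0=u_0$. Since $\|u(t)\|\le\|u_0\|$, we conclude that $u_*=u_0$ and that the convergence is strong. $\square$

**Proof of Theorem 2.1.** Approximate $\rho_0$ in $H$ by functions $\rho_{0n}$ as in Lemma 4.1, and $u_0$ by $0\le u_{0n}\in C_c^\infty(\Omega)$. Apply the lemma with $\mu_{0n}=(\varepsilon+2\rho_{0n})^{-1/2}u_{0n}$ and $M=T=n$, and then apply Proposition 4.2. The bounds (2.3) were proved in Section 3. $\square$

## 5. Uniqueness

We prove Theorem 2.2 by comparing an arbitrary solution $(\mu_1,\rho_1)$ with a regular one $(\mu_2,\rho_2)$. We take $T\le1$, and constants may depend on the data but not on $T$. By (3.1) and (3.2), $a_i\ge a_*>0$ and $\mu_i\in L^\infty(0,T;H)\cap L^2(0,T;V)$.

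**A majorant for the regular solution.** Define $w>0$ by
$$w(x,t)^2:=t^{-N/2}\int(1+\mu_0(x'))^2\big(1+|x-x'|^2/t\big)^{-N}dx' .$$
Proposition 3.2 gives $t\mu_2\le C$, because $p\ge N/2$. The fourth estimate with $\ell^2=t/2$, together with (3.5), then gives
$$\mu_2+t^{1/2}|\nabla\mu_2|\le Cw,\qquad t^{1/2}|\nabla\rho_2|\le C.\tag{5.1}$$
Directly from the definition,
$$w\le C/t,\qquad t^{1/2}|\nabla w|+t|\partial_tw|\le Cw.\tag{5.2}$$
Let $s:=2p/(p-1)$, so that $V\subset L^s(\Omega)$. Split $\mu_0$ into a bounded part and a part that is small in $L^p$. The Minkowski, Young and Hölder inequalities give, for every $\eta>0$ and uniformly in $t$,
$$\int wz^2\le\eta\|z\|_s^2+C_\eta\|z\|^2.\tag{5.3}$$

**The difference of the order parameters.** Set
$$\rho:=\rho_1-\rho_2,\qquad v:=u_1-u_2,\qquad\beta:=(a_2/a_1)^{1/2},\qquad y:=a_1^{-1/2}v=\mu_1-\beta\mu_2 .$$
We have $\mu_1-\mu_2=y+(\beta-1)\mu_2$ and $(\beta-1)\rho\le0$. Hence, by the monotonicity of $f_1'$,
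$$\rho\,(\delta\partial_t\rho-\Delta\rho)\le L\rho^2+|y||\rho|.\tag{5.4}$$
For $\sigma\in\{2,s\}$, multiplication by $|\rho|^{\sigma-2}$ leads to $\|\rho(t)\|_\sigma\le C\int_0^t\|y\|_\sigma$. By (5.3) and Hardy's inequality in time,
$$I:=\int_{Q_T}w\,(y^2+t^{-2}\rho^2)\le C\eta\int_0^T\|y\|_s^2+C_\eta\int_0^T\|y\|^2 .\tag{5.5}$$
This quantity is finite, since $|y|\le\mu_1+C\mu_2$.

Next, multiply (5.4) by $w/t$ and integrate over $\Omega\times(\tau,T)$. As $I<\infty$, the term $\tau^{-1}\int(w\rho^2)(\tau)$ tends to zero along some sequence $\tau\searrow0$. Using (5.2), we obtain
$$\int_{Q_T}t^{-1}w\,\Theta^2\le CI,\qquad\text{where }\Theta:=|\nabla\rho|+t^{-1/2}|\rho|.\tag{5.6}$$

**The difference of the chemical potentials.** From $\partial_tu_i=a_i^{-1/2}\Delta\mu_i$ we get $v\,\partial_tv=y\Delta\mu_1-(y/\beta)\Delta\mu_2$. For a.a. $t$ we have $y\in V$ and $y/\beta\in W^{1,1}(\Omega)\cap H$, while $\nabla\mu_2$ is bounded. So we may integrate by parts:
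$$\frac12\frac d{dt}\|v\|^2+\|\nabla y\|^2=-\int\nabla y\cdot\big((\beta-\beta^{-1})\nabla\mu_2+\mu_2\nabla\beta\big)-\int\beta^{-2}y\,\nabla\beta\cdot\nabla\mu_2 .$$
Here $|\beta-\beta^{-1}|\le C|\rho|$ and $|\nabla\beta|\le C(|\nabla\rho|+|\rho||\nabla\rho_2|)\le C\Theta$. By (5.1) and (5.2), the right-hand side is at most
$$\tfrac12\|\nabla y\|^2+C\int w\,(y^2+t^{-1}\Theta^2).$$
Since $v(0)=0$, (5.6) shows that $\sup_{(0,T)}\|y\|^2+\int_0^T\|\nabla y\|^2\le CI<\infty$. Now (5.5) gives
$$\sup_{(0,T)}\|y\|^2+\int_0^T\|\nabla y\|^2\le C\eta\int_0^T\|\nabla y\|^2+C_\eta T\sup_{(0,T)}\|y\|^2 .$$
Choosing first $\eta$ and then $T$ small, we find $y=0$, and hence $\rho=0$. The argument can be restarted at the last time of coincidence, where $\mu_2$ is bounded. Theorem 2.2 follows. $\square$

## 6. Data of infinite energy

In this section we prove Theorem 2.3. Put $q:=p+1\in(2,5/2]$, so that $2q\ge N+2$. Again $T\le1$ and $a\ge a_*>0$, and constants may depend on $p$ and the data.

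Every solution with $\rho(0)=\rho_0$ and $\mu\in L^q(Q_T)$ satisfies
$$\|\partial_t\rho\|_{L^q(Q_T)}\le C\big(1+\|\mu\|_{L^q(Q_T)}\big).\tag{6.1}$$
Indeed, for given $\mu$, equation (1.2) has only one solution, which is the limit of its Yosida approximations. Test these by $|\xi|^{q-2}\xi$, where $\xi$ is the approximation of $f_1'(\rho)$. The initial term is at most $C\int|f_1'(\rho_0)|^{q-1}$, which is finite by (1.3). This bounds $\xi$ in $L^q(Q_T)$. Since $W\subset W^{2-2/q,q}(\Omega)$, linear theory gives (6.1).

**Existence.** Let $(\mu_n,\rho_n)$ be the regular solution with data $(\min\{\mu_0,n\},\rho_0)$. By (3.2) and (2.4), $\mu_n\in L^q(Q_1)$. We omit the index $n$ in the estimates.

For $K\ge0$, let $z:=(\mu-K)^+$ and $w:=z^{p/2}$. Testing (1.1) by $z^{p-1}$, through the usual Lipschitz approximation, gives
$$\frac1p\frac d{dt}\int az^p+c\|\nabla w\|^2\le C\int|\partial_t\rho|\,(w^2+K^p).\tag{6.2}$$
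By (2.4) with $n=2p$, for every $\eta>0$,
$$\int|\partial_t\rho|w^2\le\eta\|w\|_V^2+C_\eta\|\partial_t\rho\|_q^q\|w\|^2,\qquad\int z^q\le C\|w\|_V^2\|w\|^{2/p}.$$
Suppose that $\|\mu\|_{L^q(Q_T)}\le1$. Then (6.1) and the Gronwall lemma yield
$$\sup_{(0,T)}\|z\|_p+\|\mu\|_{L^q(Q_T)}\le C\big(\|(\mu_0-K)^+\|_p+KT^{1/q}\big).\tag{6.3}$$
Choose $K$ large and then $T_0$ small, so that the right-hand side is at most $1/2$ for $T\le T_0$. By continuity in $T$, (6.3) holds for all $T\le T_0$, all $K$ and all $n$. In particular, $\sup_n\|\mu_n\|_{L^q(Q_t)}\to0$ as $t\searrow0$.

Since $q>2$ and $\|u_n\|$ is nonincreasing, $\|u_n(\tau)\|$ is bounded in $n$ for each $\tau>0$. By Section 3, a subsequence converges to a regular solution on $(0,\infty)$ with $\mu\in L^q(Q_1)$. By (6.1), $\rho(t)\to\rho_0$ in $H$.

In the equation $\partial_t(a_n\mu_n)-\Delta\mu_n=\mu_n\partial_t\rho_n$, the right-hand side is bounded in $L^{q/2}(Q_{T_0})$, and $q/2>1$. Thus $(a\mu)(t)\to a_0\mu_0$ in the sense of distributions, and weakly in $L^p(\Omega)$ by (6.3). Moreover, (6.2) with $K=0$ gives
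$$\int(a\mu^p)(t)\le\int a_0\mu_0^p+C\sup_n\|\mu_n\|^p_{L^q(Q_t)} .$$
By uniform convexity, $(a^{1/p}\mu)(t)\to a_0^{1/p}\mu_0$ strongly in $L^p(\Omega)$. Hence $\mu(t)\to\mu_0$ in $L^p(\Omega)$.

**Uniqueness.** Let $(\mu_2,\rho_2)$ be the solution just constructed, and let $(\mu_1,\rho_1)$ be any other. For $t\le1$ there is $s\in(t/4,t/2)$ with $\|\mu_2(s)\|_q^q\le C/t$. As $2q\ge N+2$, Proposition 3.2 with exponent $q$ gives $t\mu_2\le C$.

We may therefore use (3.9) with $\ell^2=t_0/2$. Cover $Q_T$ by cylinders $\mathcal C_{\ell/8}$ such that the cylinders $\mathcal C_\ell\subset Q_T$ have bounded overlap. Summing the $q$-th powers, we get
$$\|t\,\partial_t\mu_2\|_{L^q(Q_T)}\le C\|\mu_2\|_{L^q(Q_T)}.\tag{6.4}$$

Set $\mu:=\mu_1-\mu_2\in L^2(Q_T)$, $\rho:=\rho_1-\rho_2$, and $1/\sigma:=1/2-1/q$. The space $H^1(0,T;H)\cap L^2(0,T;W)$ is embedded in $L^\sigma(Q_T)$, with a constant independent of $T$ for functions that vanish at an endpoint. By comparison, $|\rho|\le z$, where $z$ solves the Neumann problem $\delta\partial_tz-\Delta z=Lz+|\mu|$, $z(0)=0$. With Hardy's inequality, this gives
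$$\|\rho\|_{L^\sigma(Q_T)}+\|\rho/t\|_{L^2(Q_T)}\le C\|\mu\|_{L^2(Q_T)} .$$
Let $\varphi$ solve the Neumann problem $a_1\partial_t\varphi+\Delta\varphi=-\mu$, $\varphi(T)=0$. Testing by $\partial_t\varphi$ uses only the upper and lower bounds for $a_1$, and gives
$$\|\partial_t\varphi\|_{L^2(Q_T)}+\|\varphi\|_{L^\infty(0,T;V)}+\|\varphi\|_{L^\sigma(Q_T)}\le C\|\mu\|_{L^2(Q_T)} .$$

The difference of the equations (1.1) can be written as
$$\partial_t(a_1\mu+\mu_2\rho)-\Delta\mu=\mu\,\partial_t\rho_1-\rho\,\partial_t\mu_2 .$$
We test it by $\varphi$ on $(\tau,T)$ and let $\tau\searrow0$. The term at time $\tau$ vanishes in the limit, because $(a_1\mu+\mu_2\rho)(\tau)\to0$ in $L^p(\Omega)$ and $V\subset L^{p/(p-1)}(\Omega)$. With all norms taken over $Q_T$, we obtain
$$\|\mu\|_{L^2}^2=\int_{Q_T}\big(\mu_2\rho\,\partial_t\varphi+(\mu\,\partial_t\rho_1-\rho\,\partial_t\mu_2)\varphi\big)\le C\big(\|\mu_2\|_{L^q}+\|\partial_t\rho_1\|_{L^q}+\|t\,\partial_t\mu_2\|_{L^q}\big)\|\mu\|_{L^2}^2 .$$
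By (6.1) and (6.4), the bracket tends to zero with $T$. So the two solutions agree for small times, and Theorem 2.2 applies afterwards. $\square$

## 7. Optimality

Regular solutions satisfy two further identities. First, $\frac d{dt}\int a\mu=\int\mu\,\partial_t\rho$, so that
$$B'=\delta\|\partial_t\rho\|^2,\qquad\text{where }B:=\int a\mu-E(\rho).\tag{7.1}$$
Second, take $\psi=(a+\delta)^{-1/2}$ in (4.1). Then $\psi'=-\psi^3$ and $\hat\psi=\delta\psi^3$. If $\varphi\equiv1$ or $\varphi(t)$ has compact support in $\Omega$, we find
$$\frac d{dt}\int a\psi\mu\varphi=\int\mu\Big(\psi(a\partial_t\varphi+\Delta\varphi)-2\psi^3\nabla\rho\cdot\nabla\varphi+3\psi^5\varphi|\nabla\rho|^2+\psi^3\varphi\,(\mu-f'(\rho))\Big).\tag{7.2}$$

**Proof of Theorem 2.4 (i).** We normalize $f_2(0+)=0$, so that $|f(r)|\le Cr^{3/4}$. Let $U\ge1$, and let $\theta>0$ be smaller than a threshold independent of $U$. Choose sets $A_j\subset\Omega$ whose indicator functions converge weakly star to $\theta$, and take
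$$\rho_0^j:=\tfrac14(\theta+1_{A_j}),\qquad\mu_0^j:=U\theta^{-1/2}1_{A_j}.$$
For large $j$,
$$\|u_0^j\|\le CU,\qquad\int\rho_0^j\mu_0^j\ge cU\theta^{1/2},\qquad\|\mu_0^j\|_p\le CU\theta^{1/p-1/2}.\tag{7.3}$$

*First step: the oscillations disappear.* We claim that, for some large $j$ and some $s\in(0,\theta)$, the solution satisfies
$$\|\rho(s)-\theta/2\|_V\le\theta^2,\qquad\int(a\mu)(s)\ge cU\theta^{1/2}.\tag{7.4}$$
For fixed $U$ and $\theta$, the sequence $\mu^j$ is bounded in $L^\infty(0,1;H)$ by (3.1) and (3.2). Since $f_1$ is bounded, testing (1.2) by $f_1'(\rho^j)$ bounds $f'(\rho^j)$ in $L^2(Q_1)$. Hence $z^j:=\rho^j-e^{t\Delta/\delta}\rho_0^j$ is bounded in $H^1(0,1;H)\cap L^2(0,1;W)$.

Along a subsequence, $z^j(s)\to z(s)$ in $V$ for a.a. $s$, where $z\in C^0([0,1];V)$ and $z(0)=0$. Also, $e^{s\Delta/\delta}\rho^j_0\to\theta/2$ in $V$ for every $s>0$. Finally, by (7.2) with $\varphi\equiv1$, the quantity $\int a\psi\mu$ decreases by at most $C_{U,\theta}s^{1/2}$ on $(0,s)$. We obtain (7.4) by choosing first $s$ small and then $j$ large.

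*Second step: the mass grows.* Let
$$h(r):=\min\{r,(2/3-r)^+\},\qquad F(r):=2\int_0^rh,\qquad X:=\Big(\int F(\rho)\Big)^{1/2}.$$
Then $h^2\le F$ and $cr^2\le F(r)\le r^2$. So $X$ is comparable to $\|\rho\|$, and $|X'|\le\|\partial_t\rho\|$.

We test (1.2) by $2h(\rho)$ and use the inequalities
$$h'\le1,\qquad hf'\le Ch,\qquad \int_{\{\rho>1/3\}}\rho\mu\le C\|\rho\|\|u\|,\qquad E(\rho)\ge-CX^{3/4}.$$
Together with (7.1), this gives
$$2\delta XX'\ge B-2\|\nabla\rho\|^2-CUX^{3/4},\qquad B'\ge\delta(X')^2.\tag{7.5}$$
Testing (1.2) by $-\Delta\rho$ and using (3.2) and (7.4), we also get
$$\|\nabla\rho(t)\|^2\le C\big(\theta^4+(t-s)U^2\big)\qquad\text{for }s\le t\le s+1.\tag{7.6}$$

Put $Z:=BX^{-1/2}$. By (7.4), we have $c\theta\le X(s)\le C\theta$ and $Z(s)\ge3c_1U$, with $c_1>0$ independent of $U$ and $\theta$. Let $X_0$ be a small constant, also independent of $U$ and $\theta$. Let $[s,t_1]\subset[s,s+1]$ be the largest interval on which
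$$X\le X_0,\qquad Z\ge2c_1U,\qquad\|\nabla\rho\|^2\le UX^{3/4}.\tag{7.7}$$
For small $\theta$, these inequalities are strict at $s$.

On $[s,t_1]$, (7.5) gives $2\delta XX'\ge c_1UX^{1/2}$ if $X_0$ is small. Thus $X$ increases and $(t-s)U\le CX^{3/2}$. For small $X_0$ it follows that $t_1-s<1/U$ and, by (7.6), that $\|\nabla\rho\|^2\le CUX^{3/2}<UX^{3/4}$. Moreover, (7.5) yields
$$Z'\ge\frac{X'\,(2\delta XX'-B)}{2X^{3/2}}\ge-CUX^{-3/4}X',$$
so that $Z\ge3c_1U-CUX_0^{1/4}>2c_1U$.

Only the first inequality in (7.7) can therefore become an equality at $t_1$. Hence $X(t_1)=X_0$ and $B(t_1)\ge cU$. Since $B$ is nondecreasing,
$$2\|\mu(t)\|_1\ge B(t)+E(\rho(t))\ge cU-C\qquad\text{for all }t\ge\theta+1/U .$$
Take $U=n$ and $\theta=e^{-n}$. The assertion follows from (7.3). $\square$

**Proof of Theorem 2.4 (ii).** Suppose that a solution with initial value $\mu_0\in L^1(\Omega)$ exists. We show that, for $x_0\in\Omega$ and small $r$,
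$$\int_{B_r(x_0)}\mu_0\le C/|\log r|.\tag{7.8}$$
Constants may depend on the solution. This suffices, because (7.8) fails for the integrable function equal to $|x-x_0|^{-2}\,|\log|x-x_0||^{-3/2}$ near $x_0$ and to zero elsewhere.

By (3.1), $a\ge a_*>0$. The solution is regular, by Theorems 2.1 and 2.2 applied from positive times. After reducing $T$, we have $\mu\in C^0([0,T];L^1(\Omega))$. The Nash inequality $\|\mu\|^2\le C\|\mu\|_V\|\mu\|_1$ and (3.2) give $\|\mu(t)\|^2\le C/t$. Proposition 3.2 then gives $t\mu\le C$.

The set $\{\mu(s):0\le s\le T\}$ is compact in $L^1(\Omega)$. So for each $\eta>0$ there is $K$ with $\|(\mu(s)-K)^+\|_1\le\eta$ for all $s$. By (2.5),
$$e^{(t-s)\Delta/\delta}\mu(s)\le K+C\min\Big\{\frac\eta{t-s},\frac1s\Big\}\le K+\frac{C\eta^{1/2}}{(s(t-s))^{1/2}} .$$
The function $\max\{\rho,1/2\}$ is a subsolution of $\delta\partial_tz-\Delta z=\mu+C$. Therefore $\rho(t)\le1/2+C(K+1)t+C\eta^{1/2}$. Reducing $T$ again, we may assume that $\rho\le3/4$, so that $f'(\rho)\le C$.

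We now use (7.2) with $\varphi=\zeta^4$, where $0\le\zeta\le1$. Put $\Xi:=\zeta^2+|\partial_t\zeta|+|\Delta\zeta|+|\nabla\zeta|^2$. Two applications of Young's inequality give
$$\frac d{dt}\int a\psi\mu\zeta^4\ge c\int\mu^2\zeta^4-C\int\mu\zeta^2\,\Xi\ge-C\int\Xi^2 .$$
Let $d:=|x-x_0|^2+t$ and $\zeta:=\zeta_0(\log d/\log r)$, where $\zeta_0$ is smooth, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Then $\zeta=1$ for $d\le r^2$ and $\zeta=0$ for $d\ge r$. In between, $\Xi\le1+C/(d\,|\log r|)$. As $N=2$, this implies $\int_{Q_T}\Xi^2\le C/|\log r|$. Integration over $(0,T)$ yields (7.8). $\square$

## 8. Long-time behavior

We prove Theorem 2.5, with constants that may depend on the solution. By Section 3, for $t\ge1$ the function $\rho$ stays in a compact subset of $(0,1)$, and $\mu$, $\rho$ and their gradients are bounded and uniformly Hölder continuous. Thus the orbit is relatively compact in $C^1(\overline\Omega)^2$. Moreover, $\|\nabla\mu(t)\|\to0$ by (3.2).

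**A reduced functional.** By (3.2) and (7.1), $\|u\|$ decreases to some $\lambda\ge0$, and $B$ increases to some finite $B_\infty$. Set $D^2:=2\|\nabla\mu\|^2+\delta\|\partial_t\rho\|^2$ and
$$Y(t):=\|u(t)\|^2-\lambda^2+B_\infty-B(t)=\int_t^\infty D^2 .$$
The dissipation $D$ does not control the mean value of $\mu$. We eliminate that variable by introducing
$$S(v):=\Big(\int(\varepsilon+2v)\Big)^{1/2},\qquad J(v):=E(v)-\lambda S(v),\qquad J'(v)=-\Delta v+f'(v)-\lambda/S(v).$$
Write $S=S(\rho)$, $m:=S^{-2}\int a\mu$, and $\zeta:=mS-\lambda$. By the Poincaré inequality,
$$0\le\|u\|^2-m^2S^2=\int a(\mu-m)^2\le C\|\nabla\mu\|^2.\tag{8.1}$$
Hence $\zeta\to0$ and $\|u\|^2-\lambda^2\le C(|\zeta|+\|\nabla\mu\|^2)$. Also $\zeta\ge-C\|\nabla\mu\|^2$: this follows from (8.1) if $\lambda>0$, and $\zeta\ge0$ if $\lambda=0$.

Next, we have the identities
$$J(\rho)+B_\infty=\zeta S+(B_\infty-B),\qquad J'(\rho)=(\mu-m)+\zeta/S-\delta\partial_t\rho .$$
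They show that $J(\rho(t))\to J_\infty:=-B_\infty$ and that
$$Y+|\zeta|\le C\big(|J(\rho)-J_\infty|+\|\nabla\mu\|^2\big),\qquad\|J'(\rho)\|\le C(D+|\zeta|).\tag{8.2}$$

**A gradient inequality.** We modify $f$ outside a compact subinterval of $(0,1)$ whose interior contains the closure of the range of $\rho$ for $t\ge1$, so that $f\in C^2(\mathbb R)$ with $f''$ bounded. We claim that each limit point $\rho_*$ of $\rho(t)$ has a neighborhood in $V$ on which, for some $\vartheta\in(0,1/2)$,
$$|J(v)-J(\rho_*)|^{1-\vartheta}\le C\|J'(v)\|_{V^*}.\tag{8.3}$$
This is clear if $J'(\rho_*)\ne0$, so let $J'(\rho_*)=0$.

Let $\Pi$ be the projection onto the Neumann eigenfunctions with eigenvalues at most $\sup|f''|+1$. On each affine space $\{\Pi v=\xi\}$, $S$ is constant and $E$ is uniformly convex with respect to the norm of $V$. Let $w(\xi)$ be the minimizer of $E$ there, and put $j(\xi):=J(w(\xi))$. Uniform convexity and the Lipschitz continuity of $J'$ give, for $v$ near $\rho_*$ and $\xi=\Pi v$,
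$$\|v-w(\xi)\|_V+|\nabla j(\xi)|\le C\|J'(v)\|_{V^*},\qquad|J(v)-j(\xi)|\le C\|J'(v)\|_{V^*}^2 .$$

The function $w(\xi)$ solves $(\mathrm{Id}-\Pi)(-\Delta w+f'(w))=0$, and $w(\Pi\rho_*)=\rho_*$. Consider this equation in $W^{2,q}(\Omega)\cap W$ with $q>N$, $q\ge2$. It is analytic near $\rho_*$. Its linearization on $\ker\Pi$ is injective and is a compact perturbation of an isomorphism. By the implicit function theorem, $j$ is analytic near $\Pi\rho_*$. The finite-dimensional inequality of Łojasiewicz [12],
$$|j(\xi)-j(\Pi\rho_*)|^{1-\vartheta}\le C|\nabla j(\xi)|,$$
now implies (8.3).

**Conclusion.** The set of limit points is compact, and $J=J_\infty$ on it. Hence (8.3) holds for $v=\rho(t)$ and all large $t$, with a single $\vartheta$. By (8.2),
$$Y+|\zeta|\le C(D+|\zeta|)^{1/(1-\vartheta)}+C\|\nabla\mu\|^2 .$$
Since $\zeta\to0$ and $\|\nabla\mu\|$ is bounded, we deduce that $Y^{1-\vartheta}\le CD$ for large $t$. So $-(Y^\vartheta)'\ge cD$ as long as $Y>0$, while $D=0$ once $Y$ vanishes. Thus $D$ is integrable at infinity, and $\rho(t)$ converges in $H$ to some $\rho_s$.

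By (8.1), $\mu(t)$ converges in $H$ to $\mu_s:=\lambda/S(\rho_s)$. Compactness upgrades both limits to $C^1(\overline\Omega)$. Finally, (8.2) along a sequence of times with $D\to0$ gives $J'(\rho_s)=0$, which is the stationary equation. $\square$
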